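\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\GG}{{\cal G}}
\newcommand{\UU}{{\cal U}}
\newcommand{\FF}{{\cal F}}
\DeclareMathOperator{\Prb}{\mathbf{Pr}}
\DeclareMathOperator{\td}{td}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{The treedepth-fragility rates of all minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of graphs is fractionally treedepth-fragile at rate~$r$ if, for every~$a$, each of its graphs has a random set of vertices that contains any given vertex with probability at most~$1/a$ and whose deletion leaves treedepth at most~$r(a)$. We determine the best rate of every proper minor-closed class up to a constant factor. It is always of the form~$a^j$ or~$a^j\log a$, and it is governed by a single sequence of classes of bounded treewidth. For instance, the rate of $K_t$-minor-free graphs is~$\Theta(a^{t-2})$. For classes of unbounded treewidth, the previous general bounds were a factor of~$a$ apart.
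\end{abstract}

A graph that excludes a fixed minor can have large treedepth, but only on account of a small part of it. However its vertices are weighted, we can remove a $1/a$ fraction of the weight so that the treedepth of the rest is polynomial in~$a$. Decompositions of this kind, which go back to Baker~\cite{baker}, underlie many approximation schemes. We determine exactly how small the treedepth can be made.

An \emph{elimination forest} of a graph~$G$ is a rooted forest on~$V(G)$ in which the ends of each edge of~$G$ are an ancestor and a descendant. The \emph{depth} of a vertex is its number of ancestors, itself included. The \emph{treedepth}~$\td(G)$ is the least possible maximum depth. A random set of vertices is \emph{$p$-thin} if it contains each vertex with probability at most~$p$. Following Dvo\v{r}\'ak~\cite{dvorak} and Dvo\v{r}\'ak and Sereni~\cite{ds}, a class~$\GG$ is \emph{fractionally $\td$-fragile at rate~$r$} if for all~$G\in\GG$ and~$a\ge1$ there is a $(1/a)$-thin random set~$X$ that always satisfies $\td(G-X)\le r(a)$. We call the least such function~$r$ \emph{the rate} of~$\GG$.

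Dvo\v{r}\'ak and Sereni~\cite{ds} proved that the rate is~$O(a^t)$ for graphs of treewidth~$t$ and~$\Theta(a\log a)$ for outerplanar graphs. For planar graphs they placed it between~$\Omega(a^2\log a)$ and~$O(a^3\log a)$; see also~\cite{jm}. Hodor, La, Micek and Rambaud~\cite{hlmr} developed a framework that applies to every proper minor-closed class. It determines the rate up to a constant factor when the class has bounded treewidth, and up to a factor~$O(a)$ otherwise. For $K_t$-minor-free graphs, the resulting bounds are~$\Omega(a^{t-2})$ and~$O(a^{t-1})$.

The lower bounds come from the following construction~\cite{ds}. Let~$H^+$ be the graph~$H$ with an added vertex adjacent to all others. Let~$T_0(H)$ be a single vertex, its \emph{handle}. For~$d\ge1$, we obtain~$T_d(H)$ from~$H^+$ by attaching a copy of~$T_{d-1}(H)$ by its handle at each vertex of~$H$; the added vertex of~$H^+$ is the new handle. Let~$\UU_0$ be the class of edgeless graphs and~$\UU_1$ the class of disjoint unions of paths. Let~$\UU_{k+2}$ consist of all subgraphs of the graphs~$T_d(H)$ with~$d\ge 0$ and~$H\in\UU_k$. These classes are closed under disjoint unions, they form an increasing sequence, and every graph belongs to one of them. The class~$\UU_2$ is the class of forests, and the graphs of~$\UU_3$ are outerplanar. With logarithms in base~$2$, put
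\[
r_{2j}(a)=a^j\qquad\text{and}\qquad r_{2j+1}(a)=a^j\log a.
\]
We prove that these classes are the only obstructions.

\begin{theorem}\label{thm-main}
Let~$\GG$ be a proper minor-closed class containing a non-null graph, and let~$k\ge0$ be the least integer such that~$\UU_{k+1}\not\subseteq\GG$. Then the rate of~$\GG$ is~$\Theta(r_k(a))$.
\end{theorem}

In particular, the graphs of large treewidth in a minor-closed class have no influence on its rate. The graphs of~$\UU_{2t-4}$ have treewidth at most~$t-2$, while~$K_t\in\UU_{2t-3}$. This gives the following.

\begin{corollary}
For every~$t\ge2$, the rate of $K_t$-minor-free graphs is~$\Theta(a^{t-2})$.
\end{corollary}

Likewise, the graphs of~$\UU_5$ are planar, while~$\UU_6$ contains all disjoint unions of copies of~$K_{3,3}$. The rate of the graphs drawn on any fixed surface, the plane included, is therefore~$\Theta(a^2\log a)$.

Let us explain where the factor~$a$ is saved. A first deletion reduces the treewidth to~$O(a)$. The method of~\cite{hlmr} then eliminates bags of a tree decomposition, and pays~$\Theta(a)$ vertices for each of them. We use separators that consist of a bounded number of shortest paths and a bounded number of further vertices. Distances count only the vertices that are heavy at the current scale, and the light parts of a separator are deleted. A separator with~$h$ heavy vertices is then needed only to reach vertices at distance about~$h$, so it pays for itself by advancing a layering by about~$h$ layers.

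Section~\ref{sec-prelim} collects the tools, and Section~\ref{sec-lower} gives a short proof of the known lower bounds. Section~\ref{sec-layer} reduces the upper bound to two base cases. Rich models and the two induction steps of that section come from~\cite{hlmr}; we adapt them to weights. The main new ideas are in Section~\ref{sec-sep}, which finds the separators, and in Section~\ref{sec-upper}, which settles the base cases.

\section{Preliminaries}\label{sec-prelim}

A \emph{connected set} is a non-empty set of vertices inducing a connected subgraph. We identify components with their vertex sets. We write~$N(D)$ for the set of vertices outside~$D$ with a neighbor in~$D$, and~$P_t$ for the $t$-vertex path. Vertex weights~$w$ are positive unless stated otherwise. By linear programming duality, a class has rate at most~$r$ if and only if, for every graph~$G$ in it and all~$w$ and~$a$, some set~$X$ satisfies~$w(X)\le w(G)/a$ and~$\td(G-X)\le r(a)$.

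\subsection{Treewidth and torsos}

We use the following form of Baker's technique.

\begin{theorem}[Demaine, Hajiaghayi and Kawarabayashi~\cite{dhk}]\label{thm-dhk}
Let~$H$ be a graph. For every~$n\ge2$, the vertices of each $H$-minor-free graph can be partitioned into~$n$ sets such that deleting any one of them leaves treewidth~$O_H(n)$.
\end{theorem}

The \emph{torso} of~$G$ on a set~$Z$ is the graph on~$Z\cap V(G)$ in which two vertices are adjacent if~$G$ has a path between them with no internal vertex in~$Z$. Let~$\td(G,Z)$ be its treedepth. This number does not increase when vertices of~$G$ are deleted. The neighborhood of each component of~$G-Z$ is a clique of the torso, and so
\begin{equation}\label{eq-add}
\td(G,Z\cup Z')\le\td(G,Z)+\td(G-Z,Z').
\end{equation}
The next facts are standard; the last one follows by iterating the first.

\begin{observation}\label{obs-tw}
Let~$G$ have treewidth less than~$a$, let~$w$ be non-negative, and let~$n$ be a positive integer.
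\begin{itemize}
\item[(i)] Some set of at most~$a$ vertices leaves only components of weight at most~$w(G)/2$.
\item[(ii)] Some set of at most~$an$ vertices leaves only components of weight at most~$w(G)/n$.
\item[(iii)] If a collection of connected sets has no~$n+1$ disjoint members, then some set of at most~$an$ vertices meets all its members.
\item[(iv)] Every set of at most~$n$ vertices lies in a set~$Z$ with $\td(G,Z)\le a(1+\log n)$.
\end{itemize}
\end{observation}

Let~$Y\subseteq Z\subseteq V(G)$. We call~$(Z,Y)$ a \emph{$(p,d)$-pair} if there is a $p$-thin random subset~$X$ of~$Z$ that always satisfies $\td(G-Y-X,Z)\le d$. The number~$d$ is the \emph{depth} of the pair.

We build pairs from~$(\varnothing,\varnothing)$ by \emph{moves}. A move takes a component~$D$ of the current graph~$G-Z$, and adds a pair of~$G[D]$ to~$(Z,Y)$. To \emph{eliminate} a set~$B$ is to add~$(B,\varnothing)$, which has depth~$|B|$. To \emph{discard}~$B$ is to add~$(B,B)$, which has depth~$0$. Different moves add disjoint sets, so~\eqref{eq-add} gives the following.

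\begin{observation}\label{obs-moves}
Suppose that all moves use $p$-thin random sets. Suppose also that for each vertex~$x$, the moves made in components containing~$x$ have total depth at most~$d$. Then the result is a $(p,d)$-pair.
\end{observation}

\subsection{Rich models}

A \emph{family}~$\FF$ on~$G$ is a collection of connected sets that is closed under taking connected supersets. Its members are called \emph{rich}. A \emph{rich model} of a graph~$H$ consists of disjoint rich sets, one for each vertex of~$H$, such that adjacent vertices get adjacent sets. If there is none, then~$\FF$ \emph{excludes}~$H$. A family restricts to induced subgraphs. It also passes to contractions, where a set is rich if its preimage is. Both operations preserve exclusion.

Let~$\FF[H]$ be the family of connected sets that contain a rich model of~$H$. For a connected set~$U$, let~$\FF^U$ be the family on~$G-U$ formed by the rich sets that have a neighbor in~$U$. We write~$mH$ for the union of~$m$ disjoint copies of~$H$, and~$H\sqcup K_1$ for~$H$ with an added isolated vertex.

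\begin{lemma}\label{lemma-rich}
Let~$\FF$ be a family and~$H$ a graph.
\begin{itemize}
\item[(i)] If~$\FF$ excludes~$H^+$, then~$\FF^U$ excludes~$H\sqcup K_1$.
\item[(ii)] If~$\FF$ excludes~$T_d(H)$ with~$d\ge1$, and~$m=|V(H)|+1$, then the family $\FF[T_{d-1}(mH)]$ excludes~$H^+$.
\end{itemize}
\end{lemma}
\begin{proof}
For~(i), add~$U$ to the set of the isolated vertex.

For~(ii), suppose that~$(B_x)$ is a model of~$H^+$ in~$\FF[T_{d-1}(mH)]$, and let~$x\in V(H)$. The set~$B_x$ contains a rich model of~$m$ copies of~$T_{d-1}(H)$ glued at their handles. Extend this model to a partition of~$B_x$. Fewer than~$m$ vertices of~$B_x$ are needed to realize the edges of~$H^+$ at~$x$, so some copy contains none of them outside its handle. Keep this copy and merge the others into the handle. Doing so for each~$x$ yields a rich model of~$T_d(H)$.
\end{proof}

We need the following consequence of the rooted grid theorem of Marx, Seymour and Wollan~\cite{msw}. It is the outerplanar case of a theorem of Hodor, La, Micek and Rambaud~\cite{apexforest}.

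\begin{theorem}\label{thm-rooted}
For every outerplanar graph~$H$ there is a constant~$c$ with the following property. If~$G$ has no model of~$H$ in which every branch set meets a given set~$S\subseteq V(G)$, then the torso of~$G$ on some superset of~$S$ has treewidth less than~$c$.
\end{theorem}

Contracting given rich sets and applying Observation~\ref{obs-tw}(i) to the torso, we obtain the next statement, with the same~$c$.

\begin{corollary}\label{cor-rooted}
Let~$\FF$ exclude the outerplanar graph~$H$, and let $Q_1,\dotsc,Q_n$ be disjoint rich sets. There are~$I\subseteq\{1,\dotsc,n\}$ and~$B\subseteq V(G)$ with $|I|+|B|\le c$ such that each component of $G-B-\bigcup_{i\in I}Q_i$ meets at most~$n/2$ of the sets~$Q_i$.
\end{corollary}

\subsection{Havens}

A \emph{haven of order~$\omega$} assigns to each set~$B$ of fewer than~$\omega$ vertices a component~$\beta(B)$ of~$G-B$, so that $\beta(B')\subseteq\beta(B)$ whenever~$B\subseteq B'$. The set~$B$ \emph{cuts off} a set~$Q$ if~$Q\cap\beta(B)=\varnothing$. The next lemma is the usual uncrossing of minimum cuts.

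\begin{lemma}\label{lemma-rank}
Let~$\beta$ be a haven of order greater than~$2q$. To each set~$Q$ of at most~$q$ vertices we can assign a set~$B(Q)$ of at most~$q$ vertices, so that the following holds. If $s_i\in\beta(B(\{s_1,\dotsc,s_{i-1}\}))$ for $i=1,\dotsc,q+1$, then no set of at most~$q$ vertices cuts off $\{s_1,\dotsc,s_{q+1}\}$.
\end{lemma}
\begin{proof}
Let~$B=B(Q)$ be a smallest set cutting off~$Q$, and subject to this let~$D=\beta(B)$ be minimal. It suffices to show that for~$s\in D$, no set~$B'$ with~$|B'|\le|B|$ cuts off~$Q\cup\{s\}$. Suppose that one does, and put~$D'=\beta(B')$.

Both~$D\cap D'$ and~$D\cup D'$ contain~$\beta(B\cup B')$ and have their neighborhoods in~$B\cup B'$. Hence each of them contains the component that~$\beta$ assigns to its neighborhood, and both neighborhoods cut off~$Q$. In particular $|N(D\cup D')|\ge|B|$. Since~$|N(\cdot)|$ is submodular, $|N(D\cap D')|\le|B|$. As~$s\notin D'$, this contradicts the minimality of~$D$.
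\end{proof}

\section{Lower bounds}\label{sec-lower}

The lower bounds are due to~\cite{ds} for small~$k$, and to~\cite{hlmr} in general. We include a short uniform argument.

\begin{lemma}\label{lemma-lower}
For every~$k$ there is~$c\in(0,1]$ such that for all~$a\ge2$ and~$D\ge1$, some graph~$H\in\UU_k$ carries a probability distribution~$w$ with the following property. If~$w(X)\le c/a$, then in every elimination forest of~$H-X$ with maximum depth at most~$D$, the vertices of depth at least~$c\,r_k(a)$ have total weight at least~$c$.
\end{lemma}
\begin{proof}
For~$k=0$ take a single vertex. For~$k=1$ take~$P_a$ with the uniform distribution and~$c=1/2$. Then~$X$ is empty, and fewer than~$2^j$ vertices have depth at most~$j$.

Suppose that~$H$, $w$ and~$c$ work for~$k$. Put~$c'=c^2/32$, choose an integer $m\ge2aD/c'$, and let~$G=T_{2a}(mH)$. Let~$x_0$ be the handle of~$G$. For $i=1,\dotsc,2a$, choose uniformly one of the~$m$ copies of~$H$ directly below~$x_{i-1}$, call it~$H_i$, and choose~$x_i$ in~$H_i$ according to~$w$. Let~$w'$ be the distribution of~$x_i$ for a uniformly random index~$i\in\{0,\dotsc,2a\}$.

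Let~$w'(X)\le c'/a$, so that $\sum_i\Prb[x_i\in X]\le3c'$. Fix an elimination forest of~$G-X$ with maximum depth at most~$D$. Call~$i$ \emph{good} if~$x_i\notin X$ and~$x_i$ has at least~$c\,r_k(a)$ ancestors in~$H_i$. By Markov's inequality, the expected number of indices~$i$ with $w(X\cap V(H_i))>c/a$ is at most $3c'a/c\le a/2$. Hence the expected number of good indices in~$\{1,\dotsc,a\}$ is at least~$ca/2$. With probability at least~$c/4$, there are at least~$ca/4$ of them.

With probability at least~$1-4c'$, no~$x_i$ lies in~$X$ and no~$H_i$ contains an ancestor of~$x_{i-1}$. All vertices of~$H_i-X$ are then descendants of~$x_{i-1}$, so the depth of~$x_i$ grows with~$i$, by at least~$c\,r_k(a)$ at each good index. Thus, with probability at least~$c/8$, all~$x_i$ with~$i\ge a$ have depth at least $c^2r_{k+2}(a)/4$. Vertices of this depth have $w'$-weight at least~$c/16$. Hence~$G$, $w'$ and~$c'$ work for~$k+2$.
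\end{proof}

\noindent
It follows that every class containing~$\UU_k$ has rate~$\Omega(r_k(a))$.

\section{Layerings}\label{sec-layer}

We prove the upper bound in a form suited to induction. A graph~$H$ is \emph{$f$-clearable} if for every~$c$ there is~$\kappa$ such that the following holds for each integer~$a\ge2$. If~$G$ is a weighted graph of treewidth less than~$a$ and~$\FF$ is a family on~$G$ excluding~$H$, then~$G$ has a $(\kappa/a,\kappa f(a))$-pair~$(Z,Y)$ such that~$Z$ meets every rich set and~$w(Y)\le a^{-c}w(G)$.

The two kinds of deletion play different roles. The set~$X$ is relatively expensive, but it lies in~$Z$, and so no vertex is charged for it twice. The set~$Y$ is charged to the whole graph, but at an arbitrarily small polynomial price.

\begin{lemma}\label{lemma-tree}
If~$H^+$ is $f$-clearable for every~$H\in\UU_k$, then every graph in~$\UU_{k+2}$ is $f$-clearable.
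\end{lemma}
\begin{proof}
We show by induction on~$d$ that~$T_d(H)$ is $f$-clearable for all~$H\in\UU_k$. For~$d=0$ there are no rich sets. For~$d\ge1$, Lemma~\ref{lemma-rich}(ii) lets us apply the hypothesis to~$\FF[T_{d-1}(mH)]$. In every component that remains, $\FF$ excludes~$T_{d-1}(mH)$, and we apply the induction hypothesis there. We use the exponent~$c+1$ both times and combine the pairs by Observation~\ref{obs-moves}.
\end{proof}

The next lemma assembles a pair from pairs that each advance a layering. We need it both for an advance of one layer and for an advance of~$a$ layers.

\begin{lemma}\label{lemma-peel}
Let~$\FF$ be a family on a weighted graph~$G$. Let~$a$ and~$n$ be positive integers, and let~$b\in\{1,a\}$. Suppose that for all disjoint connected sets~$U$ and~$R$, the graph~$G[R]$ has a $(p,d)$-pair~$(Z,Y)$ such that $w(Y)\le\theta w(R)$ and
\begin{itemize}
\item[$(*)$] every path in~$G[U\cup R]-Y$ from~$U$ to a rich component of~$G[R]-Z$ contains at least~$b$ vertices of~$Z$.
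\end{itemize}
Then~$G$ has a $(p+1/a,\,2ad/b+1)$-pair~$(Z,Y)$ such that~$Z$ meets every rich set and $w(Y)\le(1/n+n\theta)w(G)$.
\end{lemma}
\begin{proof}
We may assume that~$G$ is connected. Eliminate a vertex~$z$, and divide the other vertices into layers by their distance from~$z$. Discard the lightest of the~$n$ residue classes of layers modulo~$n$. The rest falls into pairwise non-adjacent slabs of fewer than~$n$ consecutive layers. Fix a slab~$V_0$. Let~$U_0$ be the connected set of all vertices closer to~$z$, and put~$G_0=G[U_0\cup V_0]$. We construct a pair of depth~$2ad/b$ for~$G[V_0]$.

A \emph{region} is a connected set~$R\subseteq V_0$ such that $U_R=V(G_0)\setminus R$ is connected. The rich components of~$G[V_0]$ are the regions of \emph{level}~$1$. Given a region~$R$ of level~$i$, let~$(Z_R,Y_R)$ be the pair for~$U_R$ and~$R$. By~$(*)$, a rich component~$K$ of~$G[R]-Z_R$ has no neighbor in~$U_R$. Let~$\widehat K$ consist of~$K$ and of all vertices that~$K$ separates from~$U_R$ in~$G_0$. Then~$\widehat K$ is a region, and every edge of~$G_0$ leaving it joins~$K$ to~$Z_R$. Any two of these sets are nested, or else disjoint and non-adjacent. The maximal ones are the \emph{children} of~$R$, and they have level~$i+1$.

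Let~$Z'_R$ and~$Y'_R$ be obtained from~$Z_R$ and~$Y_R$ by removing the vertices of the children. The components of~$G[R]-Z'_R$ are the children and some non-rich components of~$G[R]-Z_R$. A path through a child~$\widehat K$ can be rerouted through~$K$, which avoids~$Z_R$. Hence~$(Z'_R,Y'_R)$ is again a $(p,d)$-pair of~$G[R]$, witnessed by the restriction of the same random set.

Let~$Z=\bigcup_RZ'_R$ and~$Y=\bigcup_RY'_R$, and let~$L_i$ be the union of the sets~$Z'_R$ of level~$i$. Then~$Z$ meets every rich subset of~$V_0$. A region of level~$i+1$ has all its neighbors in~$L_i$. So there are fewer than~$n$ levels, which gives $w(Y)\le n\theta w(V_0)$. Moreover, the indices~$i$ for which a connected subset of~$V_0$ meets~$L_i$ form an interval.

Let~$X$ contain the random sets of all the pairs~$(Z'_R,Y'_R)$, together with the following vertices.
\begin{itemize}
\item If~$b=1$, we add the sets~$L_i$ with~$i$ in a random residue class modulo~$a$. Each component of~$G[V_0]-Y-X$ then meets at most~$a$ of the sets~$L_i$.
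\item If~$b=a$, choose~$j\in\{1,\dotsc,a\}$ at random. For each~$R$, add those~$v\in Z'_R$ for which the least number of vertices of~$Z_R$ on a path from~$U_R$ to~$v$ in~$G_0-Y_R$ equals~$j$. A path from~$U_R$ that ends as soon as it enters a child ends in a rich component of~$G[R]-Z_R$. By~$(*)$, it meets~$X\cup Y$. Each component therefore meets at most two of the sets~$L_i$.
\end{itemize}
In both cases~$X$ is $(p+1/a)$-thin. If~$L_i$ is the first of these sets that a component meets, then the component lies in a single region of level~$i$. Applying~\eqref{eq-add} level by level gives $\td(G[V_0]-Y-X,Z)\le2ad/b$.
\end{proof}

For~$b=1$, the condition~$(*)$ just says that~$Z$ meets every member of~$\FF^U$ contained in~$R$. Using Lemma~\ref{lemma-rich}(i) and taking~$n=a^{c+1}$ and~$\theta=a^{-2c-2}$ for an integer~$c$, we obtain the second induction step.

\begin{corollary}\label{cor-cone}
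If~$H\sqcup K_1$ is $f$-clearable, then~$H^+$ is $af(a)$-clearable.
\end{corollary}

\section{Separators}\label{sec-sep}

No bound on the treewidth is assumed in this section.

\subsection{Separators made of paths}

The following lemma is the source of the saving. It matters that the paths lead only to the vertices that we wish to separate. Using a random sample to detect balanced cuts is an idea familiar from algorithms for separators; see Feige and Mahdian~\cite{fm}.

\begin{lemma}\label{lemma-sep}
For every outerplanar graph~$H$ there is a constant~$c_1$ with the following property. Let~$\FF$ be a family on~$G$ that excludes~$H^+$, and let~$T$ be a tree in~$G$ rooted at~$z$. Let~$\mu$ be a probability distribution on a set~$S\subseteq V(T)$ such that~$\{s\}$ is rich for each~$s\in S$. Then there is a set~$B$, consisting of at most~$c_1$ paths of~$T$ from~$z$ to~$S$ and at most~$c_1$ further vertices, such that each component of~$G-B$ has measure at most~$1-1/c_1$.
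\end{lemma}
\begin{proof}
Let~$c$ be given by Corollary~\ref{cor-rooted} for~$H\sqcup K_1$. Put~$n=4c+1$ and $\gamma=1/(3n3^n)$, and let~$c_1=1/\gamma+2c$. Suppose that the conclusion fails. Then deleting any set of the permitted form, or any subset of one, leaves a component of measure greater than~$1-\gamma$.

Let~$U$ be the set of vertices of~$T$ whose descendants, the vertex included, have measure at least~$\gamma$. It induces a subtree containing~$z$, and it is covered by at most~$1/\gamma$ paths from~$z$ to~$S$. Thus~$\mu(U)<\gamma$. Each component of~$T-U$ also has measure less than~$\gamma$.

Draw~$s_1,\dotsc,s_n$ independently from~$\mu$. Let~$Q_i$ be the part outside~$U$ of the path of~$T$ from~$z$ to~$s_i$. For a set~$I$ of at most~$c$ indices, put $G_I=G-U-\bigcup_{i\in I}Q_i$. Choosing always the component of measure greater than~$1-\gamma$ defines a haven~$\beta_I$ of order~$2c+1$ in~$G_I$. For a set~$J$ of at most~$c$ indices disjoint from~$I$, let~$B_{I,J}$ be the set that Lemma~\ref{lemma-rank}, with~$q=c$, assigns to $\{s_j:j\in J\}\cap V(G_I)$. This set depends only on the samples indexed by~$I\cup J$. Hence, for~$i\notin I\cup J$, we have $s_i\in\beta_I(B_{I,J})$ with probability greater than~$1-\gamma$.

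Since $\gamma(n+n^2+n3^n)<1$, we can fix an outcome in which all these events hold and the~$s_i$ lie in distinct components of~$T-U$. The sets~$Q_i$ are then disjoint members of~$\FF^U$, which excludes~$H\sqcup K_1$. Take~$I$ and~$B$ from Corollary~\ref{cor-rooted}, applied in~$G-U$. Each component of~$G_I-B$ contains at most~$n/2$ samples. But by Lemma~\ref{lemma-rank}, the set~$B$ cuts off at most~$c$ of the samples with indices outside~$I$. So~$\beta_I(B)$ contains at least~$n-2c>n/2$ samples, a contradiction.
\end{proof}

\subsection{Stars and fans}

We now show how to leave few disjoint rich sets in each component when a star or a fan~$P_t^+$ is excluded.

\begin{lemma}\label{lemma-star}
Let~$\FF$ exclude~$K_{1,t}$, and let~$n$ be a positive integer. There is a set~$Y$ with~$w(Y)\le w(G)/n$ such that no component of~$G-Y$ contains more than~$tn$ disjoint rich sets.
\end{lemma}
\begin{proof}
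We may assume that~$G$ is connected and rich. Extend a largest collection of disjoint rich sets to a partition of~$V(G)$ into rich sets, and contract them. The resulting graph has no~$K_{1,t}$ minor, so its breadth-first layers have at most~$t$ vertices. Let~$Y$ correspond to the lightest residue class of layers modulo~$n$. Each component of~$G-Y$ is a union of at most~$tn$ parts. It cannot contain more disjoint rich sets than parts, since the collection was largest.
\end{proof}

An \emph{$m$-star} consists of a connected set, its \emph{center}, and~$m$ rich sets adjacent to it, its \emph{leaves}, all pairwise disjoint. The second half of the next proof is a familiar analysis of a long linked linear decomposition, as in~\cite{bkmm}.

\begin{lemma}\label{lemma-leaves}
For every~$t$ there are~$m$ and~$c$ such that if~$\FF$ excludes~$P_t^+$, then for every $m$-star some set~$B$ of at most~$c$ vertices leaves two of its leaves in different components of~$G-B$.
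\end{lemma}
\begin{proof}
Let~$c_0\ge2$ be given by Theorem~\ref{thm-rooted} for~$P_t^+$. We show that for every~$n$, if~$m$ is large enough, an $m$-star yields one of two outcomes:
\begin{itemize}
\item[(a)] the conclusion holds with~$|B|\le c_0$; or
\item[(b)] there are a vertex~$q$ and an $n$-star in~$G-q$, each of whose leaves is adjacent to~$q$ and contains one of the original leaves.
\end{itemize}
This suffices. Indeed, in case~(b) we repeat the argument in~$G-q$. If~(b) occurs~$t$ times, then~$t$ vertices are adjacent to each of~$t+1$ disjoint rich sets that avoid them. This gives a rich model of~$K_{t+1}$, and hence of~$P_t^+$. So~(a) occurs at some point, and~$c=c_0+t$ works.

Assume that~$G$ is connected, and let~$Q$ be the center. Contract each leaf to a vertex, called a \emph{terminal}, and keep the name~$G$. Put~$N_0=nc_0^2+2$.

Suppose first that some set~$B$ of at most~$c_0$ vertices leaves~$N_0$ components that contain terminals. If two of them have no terminal in their neighborhoods, then the non-terminals of~$B$ give~(a). Otherwise all but one are adjacent to a terminal in~$B$. Every such component that does not contain~$Q$ is also adjacent to a vertex of~$Q\cap B$. Hence~$n$ components are adjacent to the same terminal of~$B$ and to the same vertex~$q\in Q\cap B$. This gives~(b). From now on we assume that no such set~$B$ exists.

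A \emph{chain} is a sequence of separations~$(A_i,B_i)$ of~$G$, with~$A_i$ increasing and~$B_i$ decreasing, such that each set
\[
I_i=(B_{i-1}\setminus A_{i-1})\cap(A_i\setminus B_i)
\]
contains a terminal. We claim that there is a chain of order at most~$c_0$ whose length tends to infinity with~$m$. Take a rooted tree decomposition of the torso given by Theorem~\ref{thm-rooted}. Its edges give separations of~$G$ of order at most~$c_0$. Place each terminal at the highest node whose bag contains it. Each node holds at most~$c_0$ terminals and has fewer than~$N_0$ children with a terminal in their subtree. Descending always to the child with the most terminals, we leave terminals behind at arbitrarily many steps. Take a separation each time~$c_0+1$ further terminals have been left behind. At least one of these terminals is not in the new separator, so we get a chain.

We may also assume that the chain is \emph{linked}: all separators~$A_i\cap B_i$ have the same size, and that many disjoint paths, the \emph{strands}, run from the first to the last. To see this, divide a chain of order at most~$c'$ into long windows. Either some window is linked by~$c'$ paths, or Menger's theorem gives a separation of smaller order within each window. In the latter case, those from every second window form a long chain, and we repeat.

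Each strand meets each separator exactly once. Passing to a long subchain, we may assume that each strand either is a single vertex or meets the separators in distinct vertices. Choose a terminal~$s_i\in I_i$ for each~$i$. If~$s_i$ is not on a strand, consider its component in the graph obtained by deleting all strands. This component lies in~$I_i$. By our assumption, fewer than~$N_0$ of these components are adjacent only to one-vertex strands. Hence there is a non-trivial strand~$R$ such that, for arbitrarily many~$i$, the terminal~$s_i$ lies on~$R$ or its component is adjacent to~$R$.

Let~$v_i$ be the vertex of~$R$ in the $i$-th separator. Passing to a subchain twice more, we arrange two properties.
\begin{itemize}
\item For each~$i$, the part of~$R$ strictly between~$v_{i-1}$ and~$v_i$ is non-empty. Its component~$D_i$ in the graph obtained from~$G[I_i]$ by deleting the other strands contains a terminal.
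\item Either all the~$v_i$ are terminals, or none is.
\end{itemize}
If~$t+1$ of the sets~$D_i$ are adjacent to the same strand~$R'\ne R$, then joining them along~$R$ gives a model of~$P_{t+1}$ in~$\FF^{V(R')}$. This contradicts Lemma~\ref{lemma-rich}(i). So $N(D_i)=\{v_{i-1},v_i\}$ for some~$i$. The center~$Q$ contains no terminal, and it is adjacent to terminals both in~$D_i$ and in the other sets~$D_j$. Thus~$v_{i-1}$ and~$v_i$ cannot both be terminals. Hence neither is, and they give~(a).
\end{proof}

\begin{lemma}\label{lemma-bramble}
For every~$t$ there are~$m$ and~$\omega$ such that if~$\FF$ excludes~$P_t^+$, then every collection of pairwise intersecting members of~$\FF[K_{1,m}]$ is met by some set of fewer than~$\omega$ vertices.
\end{lemma}
\begin{proof}
Take~$m$ and~$c\ge1$ from Lemma~\ref{lemma-leaves}, and let~$c_0$ be given by Corollary~\ref{cor-rooted} for~$P_t^+$. Put~$q=cc_0$, $n=2q+1$ and~$\omega=nc+2^nq+1$. A counterexample defines a haven~$\beta$ of order~$\omega$ in which every~$\beta(B)$ contains an $m$-star.

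For~$i=1,\dotsc,n$ we choose a rich set~$Q_i$, a vertex~$s_i\in Q_i$, and a set~$B_i$ of at most~$c$ vertices that cuts off~$Q_i$. Let~$B^*$ be the union of $B_1,\dotsc,B_{i-1}$ and of the sets that Lemma~\ref{lemma-rank} assigns to the subsets of $\{s_1,\dotsc,s_{i-1}\}$ of size at most~$q$. Apply Lemma~\ref{lemma-leaves} in~$G$ to an $m$-star contained in~$\beta(B^*)$. This gives~$B_i$ and a leaf~$Q_i$ disjoint from~$\beta(B_i)$, and we pick any~$s_i\in Q_i$.

The sets~$Q_i$ are disjoint, because $Q_i\subseteq\beta(B_j)$ for~$j<i$. Take~$I$ and~$B$ from Corollary~\ref{cor-rooted}, and put $B'=B\cup\bigcup_{i\in I}B_i$. Then~$|B'|\le q$. The connected set~$\beta(B')$ avoids~$B$ and all~$Q_i$ with~$i\in I$, so it contains at most~$n/2$ of the vertices~$s_i$. By Lemma~\ref{lemma-rank} it contains at least~$n-q>n/2$ of them, a contradiction.
\end{proof}

\begin{corollary}\label{cor-fan}
Let~$\FF$ exclude~$P_t^+$, and let~$a$ and~$n$ be positive integers. Then~$G$ has a $(1/a,O_t(a))$-pair~$(Z,Y)$ with $w(Y)\le2w(G)/n$ such that each component of~$G-Z$ contains~$O_t(n)$ disjoint rich sets at most.
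\end{corollary}
\begin{proof}
Take~$m$ and~$\omega$ from Lemma~\ref{lemma-bramble}, and put~$\FF_1=\FF[K_{1,m}]$. Let~$U$ and~$R$ be disjoint connected sets. The family~$\FF_1^U$ excludes~$P_{t+1}$. Let~$j$ be largest such that~$R$ contains a model of~$P_j$ in this family, and suppose that~$j\ge1$. Two disjoint such models could be joined within~$R$, and their longer halves would give a model of~$P_{j+1}$. So the members of~$\FF_1^U[P_j]$ in~$R$ pairwise intersect, and eliminating fewer than~$\omega$ vertices meets them all. Repeating this in the remaining components, we meet every member of~$\FF_1^U$ in~$R$ at depth at most~$t\omega$.

Now apply Lemma~\ref{lemma-peel} to~$\FF_1$ with~$b=1$ and~$p=\theta=0$. In each remaining component, $\FF$ excludes~$K_{1,m}$, and we finish by discarding the set from Lemma~\ref{lemma-star}.
\end{proof}

\section{Upper bounds}\label{sec-upper}

Both base cases follow from one construction. It advances a layering by~$a$ layers, and pays for the size of the bags only additively.

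\begin{lemma}\label{lemma-block}
Let~$H\in\UU_3$. Put~$f=r_3$ if~$H\in\UU_2$, and~$f=r_4$ otherwise. For every~$c$ there is~$\kappa$ such that the following holds for each~$a\ge2$. Let~$G$ be a weighted graph of treewidth less than~$a$, let~$\FF$ exclude~$H^+$, and let~$z$ be a vertex such that $R=V(G)\setminus\{z\}$ is connected. Then~$G[R]$ has a $(1/a,\kappa f(a))$-pair~$(Z,Y)$ such that $w(Y)\le a^{-c}w(R)$, and every path in~$G-Y$ from~$z$ to a rich component of~$G[R]-Z$ contains at least~$a$ vertices of~$Z$.
\end{lemma}
\begin{proof}
Put~$\eta=a^{-c'}$, where~$c'$ is a large integer, and~$\lambda=\log(1/\eta)$. The implicit constants below depend only on~$H$.

Choose~$e$ and~$F_e$ with $H\sqcup K_1\subseteq T_e(F_e)$, where~$F_e\in\UU_0$ if~$H\in\UU_2$, and~$F_e\in\UU_1$ otherwise. For~$j=e,\dotsc,1$, put $F_{j-1}=(|V(F_j)|+1)F_j$. Write~$H_j=T_j(F_j)$. Each graph~$F_j^+$ is a star in the first case, and a subgraph of a fan in the second.

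\medskip\noindent\emph{Nodes.}
We organize the moves in a tree of \emph{nodes}, whose root is~$R$. Each node is a connected set. To \emph{process} a node~$C$ is to make certain moves inside it, and the components left in~$C$ are its children.

A vertex of~$C$ is \emph{heavy in~$C$} if its weight exceeds~$\eta^4w(C)$. A vertex is \emph{marked for~$C$} if it is heavy in a proper ancestor of~$C$, or was put in~$Z$ while such an ancestor was processed. All neighbors of~$C$ other than~$z$ are marked for~$C$. The vertices of~$C$ that are marked for~$C$ are heavy in~$C$.

Let~$G_C$ be~$G$ without the vertices put in~$Y$ while the proper ancestors of~$C$ were processed. An \emph{approach} to~$C$ is a path in~$G_C-C$ from~$z$ to a neighbor of~$C$. Let~$\varphi(C)$ be the least number of vertices marked for~$C$ on an approach, or~$\infty$ if there is none. This number does not decrease from a node to its children.

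A node~$C$ is \emph{final} if it is not rich or if~$\varphi(C)\ge a$. We do not process it further, except for one move of depth~$O(a\lambda)$ that puts its marked vertices in~$Z$. This is possible by Observation~\ref{obs-tw}(iv), as there are fewer than~$\eta^{-4}$ of them.

\medskip\noindent\emph{States.}
Let~$C$ be a node that is not final, and let~$C^*$ be its highest ancestor with the same value of~$\varphi$. Let~$U$ be the vertex set of the union of all optimal approaches to~$C^*$. It is connected and disjoint from~$C^*$.

An optimal approach to~$C$ avoids~$C^*$. Otherwise it would contain~$\varphi(C^*)$ marked vertices before entering~$C^*$, and one more at its end. It is thus an optimal approach to~$C^*$, and so~$C\in\FF^U$.

Let~$j\in\{0,\dotsc,e\}$ be largest such that~$C$ contains a model of~$H_j$ in~$\FF^U$. Such an index exists since~$H_0$ is a single vertex, and~$j<e$ by Lemma~\ref{lemma-rich}(i). The \emph{state} of~$C$ is~$(\varphi(C),j)$. Along a branch, $j$ does not increase while~$\varphi$ is constant. So a branch passes through at most~$ae$ states, and never returns to one that it has left.

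If~$C$ has the same state as its great-grandparent, we discard it entirely. Otherwise we process it in three steps, writing~$W=w(C)$. Each branch thus contains at most~$3ae$ processed nodes.

\medskip\noindent\emph{Step 1: pieces.}
By Observation~\ref{obs-tw}(ii), some set of at most~$a/\eta^2$ vertices splits~$C$ into components of weight at most~$\eta^2W$. Discard its vertices that are not heavy in~$C$; they weigh at most $a\eta^2W\le\eta W$. The \emph{pieces} are the components formed by the remaining vertices of~$C$ that are not heavy. Each has weight at most~$\eta^2W$.

Let~$G'$ be obtained from~$G_C$ by deleting the vertices just discarded and contracting each piece. Give length~$1$ to the vertices that are heavy in~$C$ or marked for~$C$, and length~$0$ to all others. Let~$T$ be a tree of shortest paths from~$z$ in~$G'$. If~$x$ lies in a rich piece at distance~$\delta\le\infty$ from~$z$, put
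\[
\ell_C(x)=\min\{a,\ \delta-\varphi(C)\}.
\]
For all other~$x\in C$, put~$\ell_C(x)=a$.

For~$h<a$, let~$S_h$ be the set of rich pieces on which~$\ell_C\le h$. The path of~$T$ to such a piece has length at least~$\varphi(C)$ before it first enters~$C$. From there on it has at most~$h$ vertices of length~$1$. Every neighbor of a piece other than~$z$ has length~$1$. Hence this path contains at most~$2h+1$ pieces and heavy vertices of~$C$ in total.

\medskip\noindent\emph{Step 2: splitting.}
Call a current component inside~$C$ \emph{large} if its weight exceeds~$\eta W$. There are always fewer than~$1/\eta$ large components. We run a \emph{stage} for each~$h=1,2,4,\dotsc$ with~$h<a$, and then a last stage with~$h=a$.

In a stage with~$h<a$, we repeat the following while some large component~$D$ contains pieces of~$S_h$ of total weight more than~$\eta^2W$. Apply Lemma~\ref{lemma-sep} to~$G'$ and~$T$, with the distribution on these pieces proportional to their weights. The resulting set has~$O(h)$ elements in~$D$. Eliminate those that are heavy vertices, and discard those that are pieces.

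Each such move multiplies the weight of~$S_h$ in the component of any remaining vertex by at most~$1-1/c_1$. So each vertex sees~$O(\lambda)$ moves in this stage, and there are~$O(\lambda/\eta)$ moves in all. They discard weight~$O(h\lambda\eta W)$. At the end of the stage, we also discard all pieces of~$S_h$ that lie in large components. Their total weight is at most~$\eta W$.

In the last stage, we halve large components by eliminating at most~$a$ vertices at a time, until none is left. Again each vertex sees~$O(\lambda)$ moves.

Step~2 discards weight~$O(a\lambda\eta W)$ and leaves only components of weight at most~$\eta W$. Suppose that a vertex~$x$ lies in a large component during a stage~$h>1$. It was then not discarded at the end of the preceding stage, so~$\ell_C(x)>h/2$. Summing over the stages, the moves of Step~2 made in components containing~$x$ have total depth
\begin{equation}\label{eq-cost}
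O\bigl((\ell_C(x)+1)\lambda\bigr).
\end{equation}

\medskip\noindent\emph{Step 3: changing the state.}
We perform this step only if~$C$ is the first node of its branch with its state~$(\varphi(C),j)$. In~$G[C]$, the family~$\FF^U$ excludes~$H_{j+1}$. By Lemma~\ref{lemma-rich}(ii), the family~$\FF^U[H_j]$ excludes~$F_{j+1}^+$ there. Apply to this family, in each remaining component and with~$n=1/\eta$, Lemma~\ref{lemma-star} if~$H\in\UU_2$ and Corollary~\ref{cor-fan} otherwise. This puts weight at most~$2\eta W$ in~$Y$. The depth is~$0$ in the first case and~$O(a)$ in the second.

Each child~$C_1$ of~$C$ now contains~$O(1/\eta)$ disjoint members of~$\FF^U[H_j]$ at most. The grandchildren of~$C_1$ that have the same state as~$C$ are such members, and each weighs at most~$\eta^2w(C_1)$. So the great-grandchildren of~$C$ that get discarded have total weight~$O(\eta W)$.

\medskip\noindent\emph{The weight of~$Y$.}
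Each processed node~$C$ accounts for weight~$O(a\lambda\eta\,w(C))$, and there are at most~$3ae$ generations of them. Thus $w(Y)=O(a^2\lambda\eta\,w(R))$, which is at most~$a^{-c}w(R)$ if~$c'$ is large enough in terms of~$H$ and~$c$.

\medskip\noindent\emph{The depth.}
Let~$C_0,\dotsc,C_m$ be the processed nodes containing a vertex~$x$, from the root down. Let~$i\le m-4$. We have $w(C_{i+4})\le\eta^4w(C_i)$, so~$C_{i+4}$ contains no vertex heavy in~$C_i$. It therefore lies within a single piece of~$C_i$, and this piece is rich. An approach to~$C_{i+4}$ gives a walk from~$z$ to this piece in the graph~$G'$ defined for~$C_i$, and all vertices of length~$1$ on it are marked for~$C_{i+4}$. Consequently
\[
\ell_{C_i}(x)\le\varphi(C_{i+4})-\varphi(C_i).
\]
These inequalities telescope. Since~$\varphi<a$ on processed nodes, and the last four terms are at most~$a$ each, we get $\sum_{i=0}^m\ell_{C_i}(x)\le8a$. Also~$m<3ae$. By~\eqref{eq-cost}, Step~2 contributes depth~$O(a\lambda)$ for~$x$ over the whole construction, and so does the move in a final node. Step~3 is performed at most~$ae$ times. It contributes nothing if~$H\in\UU_2$, and~$O(a^2)$ otherwise. By Observation~\ref{obs-moves}, $(Z,Y)$ is a $(1/a,\kappa f(a))$-pair for a suitable~$\kappa$.

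\medskip\noindent\emph{The paths.}
Every vertex that is marked for some node ends up in~$Z$. A rich component of~$G[R]-Z$ lies in a rich final node~$C$, and so~$\varphi(C)\ge a$. A path in~$G-Y$ from~$z$ to this component begins with an approach to~$C$. It therefore contains at least~$a$ vertices of~$Z$.
\end{proof}

\noindent
The two induction steps now do the rest.

\begin{theorem}\label{thm-clear}
For every~$k\ge3$, each graph in~$\UU_{k+1}$ is $r_k$-clearable.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma-tree}, it suffices to show that~$H^+$ is $r_k$-clearable for each $H\in\UU_{k-1}$. Let~$k\in\{3,4\}$. Given disjoint connected sets~$U$ and~$R$, apply Lemma~\ref{lemma-block} to~$G[U\cup R]$ with~$U$ contracted to a vertex~$z$. This verifies the hypothesis of Lemma~\ref{lemma-peel} with~$b=a$, $d=O(r_k(a))$ and~$\theta=a^{-2c-2}$. That lemma, with~$n=a^{c+1}$, gives the required pair.

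For~$k\ge5$, the graph $H\sqcup K_1\in\UU_{k-1}$ is $r_{k-2}$-clearable by induction. As $ar_{k-2}(a)=r_k(a)$, Corollary~\ref{cor-cone} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The lower bound is trivial for~$k=0$. For~$k\ge1$ we have $\UU_k\subseteq\GG$, and it follows from Lemma~\ref{lemma-lower}.

For the upper bound, fix $H\in\UU_{k+1}\setminus\GG$ and a weighted graph~$G\in\GG$. Suppose that~$k\ge3$, and let~$\kappa\ge1$ be given by Theorem~\ref{thm-clear} for~$H$ and~$c=1$. By Theorem~\ref{thm-dhk}, there is a set~$X_0$ of weight at most~$w(G)/(3a)$ such that~$G-X_0$ has treewidth less than some integer~$a'=O(a)$. We may take~$a'\ge3\kappa a$.

The family of all connected sets of~$G-X_0$ excludes~$H$. Theorem~\ref{thm-clear}, used with~$a'$, gives a pair~$(Z,Y)$ with~$Z=V(G-X_0)$ and $w(Y)\le w(G)/(3a)$. Its random set has an outcome~$X$ of weight at most~$w(G)/(3a)$. Hence $X_0\cup Y\cup X$ has weight at most~$w(G)/a$, and deleting it leaves treedepth at most $\kappa r_k(a')=O(r_k(a))$.

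The cases~$k\le2$ are covered by~\cite{hlmr}, but they also follow quickly from the above. If~$k=0$, then~$\GG$ excludes a path and has bounded treedepth. If~$k\in\{1,2\}$, then~$H$ is planar, so~$\GG$ has bounded treewidth~\cite{rs}. The proof of Lemma~\ref{lemma-tree} applies within graphs of that treewidth, so we only need to handle a family that excludes a star ($k=1$) or a fan ($k=2$). For a star, Lemma~\ref{lemma-star} and Observation~\ref{obs-tw}(iii) and~(iv) give depth~$O(\log a)$. For a fan, Observation~\ref{obs-tw}(iii) shows that any pairwise intersecting rich sets are met by~$O(1)$ vertices. The proof of Corollary~\ref{cor-fan}, with~$\FF$ in place of~$\FF_1$, then meets all rich sets at depth~$O(a)$.
\end{proof}

The constants in our proof depend badly on the class. It would be interesting to know how the constant in the bound~$O(a^{t-2})$ for $K_t$-minor-free graphs must grow with~$t$. Our argument relies on vertex weights, and it says nothing about centered colorings. We leave open whether the upper bound of~\cite{hlmr} for $p$-centered colorings of $K_t$-minor-free graphs can likewise be lowered from~$O(p^{t-1})$ to~$O(p^{t-2})$.

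\end{document}
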